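# Slow Passwords and Universal Speedups

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an oracle relative to which every deterministic multitape Turing machine with a large enough running time can be made faster by adding tapes. If a machine halts in $t$ steps on an input of length $n$, an equivalent machine halts in $O(n^5+t/(\log t)^{\varepsilon})$ steps, where $\varepsilon>0$ depends only on the number of tapes of the first machine. In particular, $\mathsf{DTIME}(n^5)=\mathsf{DTIME}(n^5\log\log n)$ relative to this oracle.

It has been open since the 1960s whether every unbounded constructible increase in time lets multitape machines decide more languages. We answer the relativized question in the negative and find the gap that a relativizing hierarchy theorem needs. At polynomial time bounds a factor $(\log n)^{\varepsilon}$ suffices for every oracle, and no factor $(\log n)^{o(1)}$ does. The unrelativized question remains open.

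The proof hides the outcomes of computations behind passwords that can be computed quickly only by machines with more tapes.

## 1 Introduction

How much extra time does it take to decide something new? For space, any unbounded factor will do, provided the larger bound is constructible. The same holds for nondeterministic polynomial time [SFM78], and for deterministic time with a fixed number $k\ge2$ of tapes [Für82]. For the standard class $\mathsf{DTIME}(t)$, whose machines may have any finite number of tapes, the answer is unknown.

Hartmanis and Stearns [HaS65] proved a hierarchy with a quadratic gap, and Hennie and Stearns [HeS66] cut the gap to a factor of $\log t$. Okechukwu [Oke26] recently reduced this to $\log t/\log\log t$, and notes that the hierarchy for an arbitrary unbounded factor is still open. For polynomial bounds, the translation method of Ruby and Fischer [RF65] gives a factor of $(\log n)^\varepsilon$ for every $\varepsilon>0$. These arguments relativize, and none separates $\mathsf{DTIME}(n^5)$ from $\mathsf{DTIME}(n^5\log\log n)$.

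The loss arises because a diagonalizing machine has a fixed number of tapes and must simulate machines with more. On-line, such a simulation is provably expensive [Aan74, Pau82, Oke26]. But this rules out only one proof. For the hierarchy to fail, extra tapes would have to help with *every* problem of the given complexity.

Hemmerling [Hem13] studies this possibility, which he calls the gap property, and derives relativizing consequences from it. The classical gap theorem [Bor72] does not supply an example, since its bounds are not constructible. For nondeterministic time, Rackoff and Seiferas [RS81] showed that the known hierarchies are close to the best that relativizing methods can give (see also [Mor81]). We know of no earlier oracle with a deterministic gap between constructible bounds.

We give an oracle $A$ relative to which extra tapes do help with every problem above a fixed polynomial:

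* Every $k$-tape machine running in time $t$ has an equivalent running in time $O(n^5+t/(\log t)^{\varepsilon})$, where $\varepsilon=2^{-k-3}$.
* $\mathsf{DTIME}^A(t)=\mathsf{DTIME}^A(t\cdot g)$ whenever $t(n)\ge n^5$ and $1\le g\le(\log t)^{o(1)}$.
* No fixed number of tapes captures $\mathsf{DTIME}^A(n^5)$.

The second statement is best possible at polynomial bounds, because the $(\log n)^\varepsilon$ hierarchy holds for every oracle.

### 1.1 Intuition and Techniques

The natural first attempt is to write the outcome of every computation into the oracle. This fails, because a machine could look up its own outcome and do the opposite. We need a way of reading the oracle that is available to the simulator and unavailable to the simulated machine, even though the simulated machine has *more* time.

The simulator's only advantage is its tapes. So we protect the outcomes of $k$-tape machines with a password that takes time $O(T)$ to compute with about $3k$ tapes, and time $\Omega(T\log T/\log\log T)$ with $k$.

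The password is the end of a hash chain that runs through random data, as in memory-bound functions [DGN03]. The data forms $3k$ streams, and the hash values tell each stream when to pause. With one tape per stream, the pauses cost nothing. With $k$ tapes, the streams must be realigned at every time scale.

Our analysis of this realignment follows Okechukwu's on-line lower bound [Oke26, Section 7]. From it we take the use of balanced random offsets at each scale and the counting of head placements. It builds in turn on Aanderaa's overlap argument [Aan74] and the information-theoretic method of Paul, Seiferas and Simon [PSS81]. Chen and Wang [CW26] used a random oracle for a related purpose, to separate random-access machines from multitape machines.

Two new difficulties arise. First, our machine is not on-line. It can fetch data again, receive hints in its input, and ask the oracle about other computations that have worked on the same password. Second, the oracle describes computations that consult the oracle itself. We handle the second by ranking the oracle's strings and letting each recorded computation see only strings of lower rank. We then prove that the computations we care about never notice this truncation.

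## 2 Preliminaries

### 2.1 Machines, Oracles and Descriptions

A *$k$-tape machine* is a deterministic Turing machine with $k$ one-way infinite tapes in total, each with one head. One tape initially holds the binary input. Another is the query tape, whose symbols are $0$, $1$, $\#$ and blank. In a query step the machine learns whether the string from cell 1 up to the first blank is in the oracle. The query tape is left unchanged. Our results also hold if it is erased, as explained after Theorem 8.

$\mathsf{DTIME}^B(t)$ is the class of languages decided with oracle $B$ in $O(t(n))$ steps, and $\mathsf{DTIME}^B_k(t)$ is its restriction to $k$ tapes. Logarithms are binary, and we omit harmless rounding.

We write $\mathrm C(x\mid y)$ for conditional Kolmogorov complexity. If $X$ is a uniformly random string independent of $y$, then $\mathrm C(X\mid y)<|X|-c$ with probability less than $2^{-c}$.

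Our construction uses only oracle strings of the form $z\#z$ with $z$ binary. We identify such an oracle $B$ with its set of strings $z$, and say that a machine *asks* $z$ when it queries $z\#z$. Let $B_{<\lambda}$ be the set of members of $B$ shorter than $\lambda$. The doubling ensures that long queries deliver information slowly.

**Lemma 1.** *Let $M$ run with such an oracle $B$ for at most $\tau\ge 2$ steps. Let $J$ be an interval of these steps, and let $1\le\lambda\le\Lambda$. There is a* record *of $O((1+|J|/\lambda)\log\tau)$ bits from which a fixed algorithm recovers the steps in $J$, and all strings shorter than $\Lambda$ asked in $J$. The algorithm is also given $M,J,\lambda,\Lambda,B_{<\lambda}$ and the following data from the start of $J$:*

* *the state and the head positions;*
* *the contents of the cells that will be scanned in $J$;*
* *the contents of the first $2\Lambda$ cells of the query tape.*

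The proof is in the appendix.

When $J$ begins at the first step, the input determines the starting data. Running the algorithm with any input and any record, true or false, produces a computation of $M$ with some sequence of oracle answers. We call this procedure a *$\lambda$-replay*. It consults $B$ only on those strings shorter than $\lambda$ that the computation asks. Every true run is a $\lambda$-replay.

## 3 Slow Passwords

We define a task for each *scale* $s\ge64$ and each *level* $1\le k\le s$. Put
$$L=2^s,\qquad R=L^2,\qquad T=L^4,\qquad K=3k .$$
Let $w$ and $m$ be the least powers of two with $w\ge s^4$ and $m\ge s^5$, and let $d=\lfloor s/\log m\rfloor$. Since $w/m\le2/s$ and $d\le s/(5\log s)$,
$$m^d\le L\qquad\text{and}\qquad(1-2w/m)^d\ge1/2. \tag{1}$$

The task $(k,s)$ has three independent, uniformly random ingredients:

* a *key* $\kappa\in\{0,1\}^L$;
* *data* $X$, made of $K$ *streams*, each consisting of $(m-w)^d$ *blocks* of $L^2$ bits;
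* a *hash function* $H:[R]\times\{0,1\}^L\times[L]\times\{0,1\}^{KL}\to\{0,1\}$.

**Definition 2.** Regard the *rounds* $1,\dots,R$ as the leaves, from left to right, of $R/m^d$ complete $m$-ary trees of height $d$. Starting from $c_0=0^L$, round $r$ produces a string $c_r\in\{0,1\}^L$ as follows.

An internal node $v$ has a *delay* $a_{v,h}\in\{1,\dots,w\}$ for each stream $h$. These delays are read from the first $K\log w$ bits of the string produced by the first leaf of $v$.

Every stream is *active* at every root. If stream $h$ is active at $v$, it is active at the children numbered $a_{v,h}+1,\dots,a_{v,h}+m-w$. It is active nowhere else.

In a round where a stream is active, it *supplies* its next block, starting again from its first block in each tree. In other rounds it supplies a block of zeros. Cut each of the $K$ blocks supplied in round $r$ into $L$ *pieces* of $L$ bits, and let $y_{r,p}$ be the concatenation of their $p$th pieces. The $p$th bit of $c_r$ is $H(q_{r,p})$, where
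$$q_{r,p}=(r,\ c_{r-1},\ p,\ y_{r,p}).$$
The *password* is $\pi_{k,s}=c_R$.

No stream is ever active at a first child. Hence activity in round $r$ depends only on earlier rounds, and the definition is not circular. The password does not depend on the key.

An oracle gives access to the task through three kinds of *basic strings*. Each begins with a short self-delimiting header stating its kind, $k$ and $s$.

* A *key string* has an index $i$ and $L^3$ zeros of padding. It is in the oracle if and only if bit $i$ of $\kappa$ is 1.
* A *data string* has an index $i$ and $L$ zeros of padding. It is in the oracle if and only if bit $i$ of $X$ is 1.
* A *hash string* has an $L$-bit string $\kappa'$ and a point $q$ in the domain of $H$. It is in the oracle if and only if $\kappa'=\kappa$ and $H(q)=1$.

All these strings have length at least $L$. Hash strings are shorter than $(K+3)L$.

**Proposition 3.** *For each $k$ there is a machine that, given $s$ and access to the basic strings, computes $\pi_{k,s}$ in $O(T)$ steps.*

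*Proof.* Fetch the key with $L$ queries of length $O(L^3)$. Fetch the data with at most $KL^3$ queries of length $O(L)$, putting each stream on its own tape. Each round then takes $L$ queries of length $O(L)$, during which the active streams are read sequentially. Maintaining the current path in the tree and its delays takes $\mathrm{poly}(s)$ steps per round. Rewinding the streams after a tree costs no more than reading them did. ∎

With only $k$ tapes, the password takes longer. Fix any syntactic rule by which a string may *present* one candidate for $\pi_{k,s}$. In Section 4 the candidate will be a designated field. The next theorem allows long strings of the oracle to depend on the task in an arbitrary way.

**Theorem 4.** *For each $k$-tape machine $M$ there is a $\gamma>0$ such that the following holds for all large $s$. Let $Z$ be a random variable independent of the ingredients $(\kappa,X,H)$ of task $(k,s)$. Let $B$ be an oracle determined by $(Z,\kappa,X,H)$ such that*

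1. *$B_{<s^4}$ is determined by $Z$;*
2. *$B$ is as specified above on the hash strings of this task, and is determined by $(Z,\kappa,X)$ on all other strings shorter than $T/s^4$.*

*Then, with probability at least $1-2^{1-s}$, there is no input of length at most $L/10$ on which $M^B$ asks a string presenting $\pi_{k,s}$ within $\gamma Ts/\log s$ steps.*

The proof is in the appendix.

## 4 Universal Speedups

### 4.1 The Oracle

Choose the ingredients of all tasks independently. Write $L_s=2^s$ and $T_s=L_s^4$, and put
$$\varepsilon_k=2^{-k-3},\qquad \delta_k=\tfrac14-2\varepsilon_k,\qquad \tau_{k,s}=T_s\,s^{\varepsilon_k},\qquad \rho_{k,s}=T_s\,s^{\delta_k}.$$
Then $\delta_k-\delta_{k-1}=2\varepsilon_k$, and
$$T_s\le\tau_{k,s}\le\rho_{k,s}\le T_s\,s^{1/4}.$$

A *service string* of level $k$ and scale $s$ consists of a header, strings $p_1,\dots,p_k$ of length $L_s$, a machine $M$, an input $x$, a bit $b$, and $T_s$ zeros of padding. It presents $p_j$ as a candidate for $\pi_{j,s}$.

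Each string receives a *rank*. Key and data strings have rank $0$. Hash strings of scale $s$ have rank $T_s/s^3$. Service strings of level $k$ and scale $s$ have rank $\rho_{k,s}$. We write $A[\rho]$ for the set of members of $A$ with rank less than $\rho$.

**Definition 5.** The oracle $A$ contains the basic strings specified in Section 3. It contains a service string as above if and only if

* $p_j=\pi_{j,s}$ for all $j\le k$, and
* $M$ with oracle $A[\rho_{k,s}]$ halts on $x$ with answer $b$ within $\tau_{k,s}$ steps.

It contains nothing else.

Only finitely many ranks lie below any bound, so this is a valid definition by induction on rank.

**Lemma 6.** *The membership in $A$ of a service string of rank $\rho$ is determined by the passwords of the scales $s$ with $T_s\le\rho$, together with the membership of the basic strings that have rank less than $\rho$ and length at most $\rho$.*

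*Proof.* The computation named in the string is run for at most $\rho$ steps, so it asks only strings of length at most $\rho$. Those of rank at least $\rho$ are answered negatively. Apply induction to the service strings of lower rank. ∎

The central step is that truncating the oracle does not affect a machine with few tapes.

**Lemma 7.** *Let $M$ be a $k$-tape machine. With probability 1, for all large $s$ and all $x$ with $|x|\le L_s/s$, the first $\tau_{k,s}$ steps of $M$ on $x$ are the same with oracle $A[\rho_{k,s}]$ as with oracle $A$.*

*Proof.* Fix a large $s$, and write $\rho=\rho_{k,s}$ and $\tau=\tau_{k,s}$. If the runs differ on some $x$, then within $\tau$ steps the run with $A[\rho]$ asks a member $z$ of $A$ of rank at least $\rho$. Let $z$ have level $k'$ and scale $s'$, and write $L'=L_{s'}$ and $T'=T_{s'}$. We bound the probability of each of the two possible cases.

*Case 1: $z$ is a hash string.* Then $T'/s'^3\ge\rho$, so $s'>s$. Also, $z$ contains the key $\kappa$ of task $(k',s')$.

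Let $\lambda=L'^3/s'$. We claim that $A[\rho]_{<\lambda}$ does not depend on $\kappa$. The only basic strings that depend on $\kappa$ are this task's hash strings, which have rank at least $\rho$, and its key strings, which have length at least $L'^3$. No password depends on $\kappa$. A service string shorter than $\lambda$ has rank less than $L'^3$, and can belong to $A[\rho]$ only if its rank is also less than $\rho$. Lemma 6 now gives the claim.

Fix all the randomness except $\kappa$. Since $\tau\le T'/s'^3$, the record of the run has $O(L'/s')$ bits. The input has at most $L'/10$ bits. So the run is one of at most $2^{L'/5}$ fixed $\lambda$-replays, each asking at most $T'$ strings. The probability that one of these strings has $\kappa$ in its key field is at most $2^{L'/5}T'2^{-L'}\le2^{-L'/2}$. Summing over $k'\le s'$ and $s'>s$ gives at most $2^{-s}$.

*Case 2: $z$ is a service string.* Its length and rank give
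$$T'\le\tau\le\rho\le T's'^{1/4}. \tag{2}$$
In particular $|s'-s|=O(\log s)$. If $k'<k$, then
$$\rho_{k',s'}\le\tau\,s'^{\,\delta_{k-1}}=(1+o(1))\,T_s\,s^{\delta_k-\varepsilon_k}<\rho,$$
which is impossible. So $k'\ge k$, and $z$ presents $\pi_{k,s'}$.

For each $s'$ satisfying (2), we apply Theorem 4 to task $(k,s')$. Take $B=A[\rho]$, and let $Z$ be the ingredients of all other tasks.

Condition 1 holds by Lemma 6. Indeed, a service string shorter than $s'^4$ has rank less than $L'$, while this task's basic strings have length at least $L'$.

For condition 2, the task's hash strings have rank $T'/s'^3<\rho$, so the truncation does not affect them. A service string shorter than $T'/s'^4$ has rank less than $T'/s'^3$. By Lemma 6, its membership does not depend on the task's hash function.

Finally, (2) gives $\tau\le\gamma T's'/\log s'$ and $|x|\le L's'^{1/16}/s\le L'/10$. So each of the $O(\log s)$ values of $s'$ contributes probability at most $2^{1-s'}$, for a total of at most $2^{-s/2}$.

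Both bounds are summable over $s$, and the Borel–Cantelli lemma completes the proof. ∎

**Theorem 8.** *There is an oracle $A$ such that every $k$-tape machine $M$ has a companion $M'$ with the following property. If $M^A$ halts on an input of length $n\ge1$ within $t\ge2$ steps, then $M'^A$ gives the same answer within*
$$O\!\left(n^5+t/(\log t)^{\varepsilon_k}\right)$$
*steps.*

*Proof.* There are countably many machines, so we can fix an $A$ for which the conclusion of Lemma 7 holds for all of them. Suppose it holds for $M$ at all scales $s\ge s_M$, where $s_M\ge\max(k,64)$.

On input $x$, the machine $M'$ starts at the least $s\ge s_M$ with $L_s/s\ge n$. It computes $\pi_{1,s},\dots,\pi_{k,s}$ by Proposition 3. It then asks the two service strings of level $k$ and scale $s$ for $(M,x,0)$ and $(M,x,1)$. If one is in $A$, it gives that answer. Otherwise it increases $s$ by one and repeats.

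By Lemma 7 any answer it gives is correct, and it answers as soon as $\tau_{k,s}\ge t$. The costs of the scales grow geometrically, so the total time is $O(T_s)$ for the last scale $s$ used.

If this is the first scale, then $T_s=O(n^5)$. Otherwise $\tau_{k,s-1}<t$, so $T_ss^{\varepsilon_k}=O(t)$. Either $T_s\le\sqrt t$ or $s\ge(\log t)/8$, and in both cases $T_s=O(t/(\log t)^{\varepsilon_k})$. ∎

The same oracle works if the query tape is erased after each query. An erasing machine can be simulated in our model with constant overhead and one more tape, which marks the cells to erase. This only replaces $\varepsilon_k$ by $\varepsilon_{k+1}$. The machine $M'$ already writes each query from scratch.

### 4.2 Hierarchies

**Corollary 9.** *If $t(n)\ge n^5$ and $1\le g(n)\le(\log t(n))^{o(1)}$, then $\mathsf{DTIME}^A(t\cdot g)=\mathsf{DTIME}^A(t)$.*

*Proof.* Theorem 8 turns time $O(tg)$ into time $O(n^5+tg/(\log t)^{\varepsilon})$ for some $\varepsilon>0$. This is $O(t)$. ∎

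The following standard consequence of [HeS66] and [RF65] shows that the exponent $o(1)$ cannot be raised to a positive constant.

**Proposition 10.** *For every oracle $B$, integer $c\ge1$ and $\varepsilon>0$, we have $\mathsf{DTIME}^B(n^c)\subsetneq\mathsf{DTIME}^B(n^c(\log n)^\varepsilon)$.*

A proof is included in the appendix.

As Hemmerling [Hem13] observed, a gap in time forces a hierarchy in tapes.

**Corollary 11.** *For every $k$, $\mathsf{DTIME}^A_k(n^5)\subsetneq\mathsf{DTIME}^A(n^5)$.*

*Proof.* A machine with a few more than $k$ tapes can run a clock while simulating any $k$-tape machine, with overhead depending only on the simulated machine. The usual diagonalization gives a language in $\mathsf{DTIME}^A(n^5\log\log n)$ outside $\mathsf{DTIME}^A_k(n^5)$. Apply Corollary 9. ∎

## 5 Conclusion and Open Problems

At polynomial time bounds from $n^5$ on, tape reduction followed by padding gives the best hierarchy that holds for all oracles, in the sense that $(\log n)^{\varepsilon}$ cannot be replaced by $(\log n)^{o(1)}$. We have not decided whether $\mathsf{DTIME}(n^5)=\mathsf{DTIME}(n^5\log\log n)$ without an oracle. We have shown that a proof that they differ cannot relativize.

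Our construction does not reach linear time. It needs inputs to be shorter than passwords, since otherwise an input could simply contain the password. Is there an oracle with $\mathsf{DTIME}(n)=\mathsf{DTIME}(n\log\log n)$? This seems to call for passwords that depend on the input.

It would also be interesting to find the right gap for time bounds that grow too fast for padding to apply.

## References

[Aan74] S. Aanderaa. On $k$-tape versus $(k-1)$-tape real time computation. In *Complexity of Computation*, SIAM–AMS Proceedings 7, 1974.

[Bor72] A. Borodin. Computational complexity and the existence of complexity gaps. *J. ACM* 19, 1972.

[CW26] L. Chen and Y. Wang. Separating RAM and multitape Turing machines with short random oracles. ECCC TR26-006, 2026.

[DGN03] C. Dwork, A. Goldberg and M. Naor. On memory-bound functions for fighting spam. *CRYPTO*, 2003.

[Für82] M. Fürer. The tight deterministic time hierarchy. *STOC*, 1982.

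[HaS65] J. Hartmanis and R. Stearns. On the computational complexity of algorithms. *Trans. AMS* 117, 1965.

[Hem13] A. Hemmerling. On the tape-number problem for deterministic time classes. arXiv:1309.7457.

[HeS66] F. Hennie and R. Stearns. Two-tape simulation of multitape Turing machines. *J. ACM* 13, 1966.

[Mor81] S. Moran. Some results on relativized deterministic and nondeterministic time hierarchies. *JCSS* 22, 1981.

[Oke26] O. Okechukwu. Online two-tape simulation of multitape Turing machines in $\Theta(T\log T/\log\log T)$ time. arXiv:2612.50605.

[Pau82] W. Paul. On-line simulation of $k+1$ tapes by $k$ tapes requires nonlinear time. *Information and Control* 53, 1982.

[PSS81] W. Paul, J. Seiferas and J. Simon. An information-theoretic approach to time bounds for on-line computation. *JCSS* 23, 1981.

[RF65] S. Ruby and P. Fischer. Translational methods and computational complexity. *Symposium on Switching Circuit Theory and Logical Design*, 1965.

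[RS81] C. Rackoff and J. Seiferas. Limitations on separating nondeterministic complexity classes. *SIAM J. Comput.* 10, 1981.

[SFM78] J. Seiferas, M. Fischer and A. Meyer. Separating nondeterministic time complexity classes. *J. ACM* 25, 1978.

## Appendix

### Proof of Lemma 1

Consider the steps of $J$ at which $M$ asks a member of $B$ of length at least $\lambda$. Record the first such step, and each later one whose string differs from the string at the previous such step. For each recorded step, write down its number and the length of its string. This takes $O(\log\tau)$ bits per step.

Let $z$ and $z'$ be the strings at consecutive recorded steps. If they have equal length, the two queries differ in both halves, at cells $|z|+1$ apart. Otherwise, say $|z|<|z'|$. Then the queries differ at cell $|z|+1$ and at cell $2|z|+2$. In either case the query head travels at least $\lambda$ cells between the two steps. So at most $1+|J|/\lambda$ steps are recorded.

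The algorithm simulates $M$ from the starting data. It recognizes every query $z\#z$ with $|z|<\Lambda$ from the first $2\Lambda$ cells, and answers from $B_{<\lambda}$ when $|z|<\lambda$. Any other query is answered positively exactly when the step is recorded, or when the first $2\ell+2$ cells are the same as at the latest recorded step, where $\ell$ is the length recorded there. The algorithm can test this, because only scanned cells change. ∎

### Proof of Theorem 4

Implicit constants depend only on $M$, and $s$ is large. Let $\tau=\gamma Ts/\log s$, where $\gamma\le1$ is chosen at the end. Step numbers and head positions take $O(s)$ bits.

Let $S=B_{<s^4}$. By condition 1, except with probability $2^{-s}$ we have
$$\mathrm C(X\mid S)\ge|X|-s. \tag{3}$$
Fix $Z$, $\kappa$ and $X$ satisfying (3). Only $H$ remains random.

**Segments and central nodes.** Cut each stream into consecutive *segments of height $i$*, each of length $\ell_i=L^2(m-w)^i$. We identify segments by their positions. A stream that is active at a node of height $i$ supplies exactly one segment of height $i$ during its active rounds below that node.

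The children numbered $w+1,\dots,m-w$ of a node are its *middle* children. Call the roots *central*, and call the middle children of central nodes central as well. Every stream is active at every central node, so a central node has a *tuple* of $K$ segments. Let $N_i$ be the number of central nodes of height $i$. By (1),
$$N_i\ge L,\qquad \ell_i\ge L^2m^i/2,\qquad N_i\ell_i\ge T/4. \tag{4}$$

**What a configuration has at hand.** Put $\Delta_i=s\ell_i$. Let $\Gamma$ be any configuration of $M$. A *view* of $\Gamma$ at height $i$ is obtained by choosing, on each tape, a centre displaced by $j\Delta_i$ from the head for some integer $|j|\le m$, and listing the symbols within distance $2\Delta_i$ of that centre. Positions off the tape count as blank. There are at most $(2m+1)^k$ views, each of $O(s\ell_i)$ bits.

A segment $Y$ of height $i$ is *cheap* for a view $W$ if $\mathrm C(Y\mid W,S)\le3\ell_i/4$. A tuple of height $i$ is *ready* in $\Gamma$ if a single view at height $i$ makes all its segments cheap.

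**Claim 1.** *At most $w^K/32$ tuples of a given height are ready in any configuration.*

Suppose $s^2$ segments are cheap for one view $W$. Given $S$, we can describe $X$ by $W$, the positions and short programs of these segments, and the remaining bits of $X$. This takes
$$|X|-s^2\ell_i/4+O(s\ell_i+s^3)$$
bits, contradicting (3). So the number of ready tuples is at most $(2m+1)^ks^{2K}=O(s^{11k})$, whereas $w^K\ge s^{12k}$. This proves the claim.

**The rounds are done in order.** Apply Lemma 1 with $\lambda=T/s^4$. A run of at most $\tau$ steps has a record of $O(s^6)$ bits. So every run covered by the theorem is one of at most $2^{L/5}$ $\lambda$-replays, and this collection does not depend on $H$.

By condition 2, a replay depends on $H$ only by reading $H(q)$ when it asks the hash string for $(\kappa,q)$. We then say that it *probes* $q$.

Fix one replay. For $r\le R$, let $t_r$ be the first step at which it probes a point beginning with $(r,c_{r-1})$. Let $t_{R+1}$ be the first step at which it asks a string presenting $c_R$. These times are infinite if there is no such step. The replay *guesses* if, for some $r\le R$, the time $t_{r+1}$ is finite but fewer than $L/2$ of the points $q_{r,1},\dots,q_{r,L}$ are probed before it.

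**Claim 2.** *The replay guesses with probability at most $R\tau2^{-L/2}$.*

Fix $r$. The $L$ points $q_{r,p}$ are distinct, and are determined by the values of $H$ at points with first coordinate less than $r$. Condition on those values, and then on all other values of $H$ outside these $L$ points. Now $c_r$ is uniform, and the replay learns a bit of it only by probing the corresponding point. While fewer than $L/2$ of them have been probed, the candidate for $c_r$ in any one query is right with probability at most $2^{-L/2}$. A union bound over steps and rounds proves the claim.

If the replay presents the password without guessing, then
$$t_1<\dots<t_{R+1},\ \text{ and at least $L/2$ of the points $q_{r,p}$ are probed in }[t_r,t_{r+1}). \tag{5}$$

**The delays are not anticipated.** We may sample $H$ as follows. Choose a uniform function $H_0$ and independent uniform strings $c_1,\dots,c_R$. Then overwrite $H_0$ at each $q_{r,p}$ with bit $p$ of $c_r$. Let $H^{(r)}$ be $H_0$ with only the rounds before $r$ overwritten.

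Let $v$ be a central internal node with first leaf $r$. Run the replay with $H^{(r)}$, and let $\Gamma_v$ be its configuration just before it first probes a point beginning with $(r,c_{r-1})$. If it never does, use the initial configuration. Thus $\Gamma_v$ is determined by $H_0,c_1,\dots,c_{r-1}$. When (5) holds, $\Gamma_v$ is the actual configuration at time $t_r$, because no $q_{r',p}$ with $r'\ge r$ is probed earlier.

Call $v$ *lucky* if at least half of its middle children have tuples that are ready in $\Gamma_v$.

**Claim 3.** *Except with probability $d2^{-L}$, at each height $1,\dots,d$ fewer than half of the central nodes are lucky.*

Condition on $H_0,c_1,\dots,c_{r-1}$. This fixes $\Gamma_v$. It also fixes the tuple of $v$, which depends only on the delays at proper ancestors of $v$, all of which have earlier first leaves.

In stream $h$, middle child $j$ receives part number $j-a_{v,h}$ of the segment of $v$. The delays at $v$ come from $c_r$, so this child's tuple is uniform over $w^K$ possibilities. By Claim 1 it is ready with probability at most $1/32$. By Markov's inequality, $v$ is lucky with conditional probability at most $1/16$.

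Whether $v$ is lucky is determined by $H_0,c_1,\dots,c_r$, and nodes of equal height have different first leaves. So any given $\lceil N_i/2\rceil$ central nodes of height $i$ are all lucky with probability at most $16^{-N_i/2}$. There are at most $2^{N_i}$ such sets, and $2^{-N_i}\le2^{-L}$. This proves the claim.

Take a union bound over all replays. Except with probability
$$2^{L/5}\left(R\tau2^{-L/2}+d2^{-L}\right)\le2^{-s},$$
no replay guesses and every replay satisfies the conclusion of Claim 3. Fix such an $H$. Suppose that a true run presents the password within $\tau$ steps. It remains to derive a contradiction.

**Overlap.** For a node $u$ with leaves $r,\dots,r'$, let $J_u=[t_r,t_{r'+1})$. By (5), the intervals of the children of a node partition the interval of that node. If $u$ has parent $v$, let $\mathrm{ov}(u)$ be the number of cells scanned both in $J_u$ and in the part of $J_v$ before $J_u$. Then
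$$\sum_u\mathrm{ov}(u)\le k\tau. \tag{6}$$

To see this, charge each counted cell to its first visit in $J_u$. The preceding visit to that cell lies in $J_v\setminus J_u$. So $v$ is the lowest node whose interval contains both visits, and $u$ is its child containing the later one. Hence each of the at most $k\tau$ visits is charged at most once.

Call a central node $u$ of height $i$ *quick* if $|J_u|\le\Delta_i$. By (4), the number of central nodes of height $i$ that are not quick is at most $\tau/\Delta_i\le4N_i/\log s\le N_i/20$.

**Claim 4.** *There is a constant $\beta>0$, depending only on $M$, with the following property. Let $u$ be a middle child, of height $i$, of a central node $v$. If $u$ and $v$ are quick and $\mathrm{ov}(u)\le\beta\ell_i$, then the tuple of $u$ is ready in $\Gamma_v$.*

Since $v$ is quick, each head begins $J_u$ within $\Delta_{i+1}\le m\Delta_i$ of its position in $\Gamma_v$. Choose a view $W$ of $\Gamma_v$ whose centres are within $\Delta_i$ of these starting positions. Since $u$ is quick, $W$ covers every cell scanned in $J_u$.

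At the start of $J_u$, such a cell still holds its symbol from $\Gamma_v$, unless it is counted in $\mathrm{ov}(u)$. On each tape the counted cells form an interval, being the intersection of two intervals.

Given $W$ and $S$, we describe the segment of $u$ in stream $h$ by the following items.

1. The parameters, the interval $J_u$, the centres of $W$, and the state and head positions at the start of $J_u$. This takes $O(s)$ bits.
2. The locations and starting contents of the cells counted in $\mathrm{ov}(u)$. This takes $O(\beta\ell_i+s)$ bits.
3. The starting contents of the first $2(K+3)L$ cells of the query tape. This takes $O(L)$ bits.
4. The record of Lemma 1 for $J_u$, with $\lambda=s^4$. This takes $O(\ell_i/s^2)$ bits.
5. For each round $r$ below $u$, a list of $L/2$ steps of $J_u$ that probe distinct points $q_{r,p}$, and one bit saying whether stream $h$ is active. These steps exist by (5). This takes $O(sLm^i)=O(s\ell_i/L)$ bits.
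6. The pieces of the segment that do not occur in the points listed in item 5. This takes $\ell_i/2$ bits.

By Lemma 1 with $\Lambda=(K+3)L$, items 1–4 recover every hash string of this task asked in $J_u$. Item 5 then locates half of the pieces of each block, and item 6 gives the rest. The total length is $\ell_i/2+O(\beta\ell_i)+o(\ell_i)$, which is at most $3\ell_i/4$ for small $\beta$. The same view works for every $h$, which proves the claim.

**Counting.** Fix a height $i<d$. More than half of the central nodes of height $i+1$ are not lucky. So more than $N_i/4$ central nodes of height $i$ have a tuple that is not ready in the parent's configuration.

At most $N_i/20$ of these nodes are not quick, and at most $N_i/20$ have a parent that is not quick. By Claim 4, at least $N_i/8$ nodes of height $i$ therefore have overlap greater than $\beta\ell_i$. By (4), they contribute at least $\beta T/32$ to the sum in (6).

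There are $d\ge s/(6\log s)$ heights, so
$$k\tau\ge\frac{\beta\,Ts}{192\log s}.$$
This is false for $\gamma=\min\{1,\beta/(200k)\}$. The two exceptional events together have probability at most $2^{1-s}$, which proves the theorem. ∎

### Proof of Proposition 10

We may decrease $\varepsilon$ to make it rational. Suppose the two classes are equal.

Take a language in $\mathsf{DTIME}^B(n^c(\log n)^{(i+1)\varepsilon})$, and pad its inputs to length $N=\Theta(n(\log n)^{i\varepsilon/c})$. The padded language is decidable in time $O(N^c(\log N)^\varepsilon)$, and hence by assumption in time $O(N^c)$. So the original language is in $\mathsf{DTIME}^B(n^c(\log n)^{i\varepsilon})$.

Repeating this a constant number of times gives $\mathsf{DTIME}^B(n^c\log^2n)=\mathsf{DTIME}^B(n^c)$. This contradicts the Hennie–Stearns hierarchy, which separates time $t$ from every time-constructible $t'$ with $t\log t=o(t')$. That theorem holds for every oracle, since the simulator can keep the query tape as a separate tape. ∎
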